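\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{steplemma}[theorem]{Step Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{elevator}[theorem]{Shelah's Elevator}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\bS}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rhat}{\widehat R}
\newcommand{\Bhat}{\widehat B}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cont}{2^{\aleph_0}}
\newcommand{\va}{\varphi}
\newcommand{\La}{\Lambda}

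\begin{document}

\title{\sc The Cardinalities of Generalized $E$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalized $E(R)$-algebra is an $R$-algebra $A$ isomorphic to the endomorphism algebra $\End_RA$ of its own $R$-module. Non-commutative examples were found by G\"obel and Shelah under the diamond principle, and by G\"obel, Herden and Shelah in ZFC, in cardinalities $\kappa$ with $\kappa^{\aleph_0}=\kappa$. We show in ZFC that a non-commutative ring $A\cong\End_\Z A$ of cardinality $\kappa$ exists if and only if $\kappa$ is uncountable. For each such $\kappa$ there are $2^\kappa$ examples with centre $\Z$ and $\aleph_1$-free additive group. Over a Dedekind domain $R$, a non-commutative example of cardinality $\kappa$ exists if and only if $R$ is neither a field nor a complete discrete valuation ring and $\kappa\ge|R|+\aleph_1$. Over any cotorsion-free ring we obtain all $\kappa\ge|R|^{\aleph_0}$, and all $\kappa\ge|R|+\aleph_1$ if $|R|<\Cont$. The construction separates the $\lambda$-calculus from the infinite combinatorics: we first control the endomorphisms of a free module of linear $\lambda$-terms by countably many ideals, and then make these ideals invariant by adjoining commuting scalars.
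\end{abstract}

\section{Introduction to generalized $\boldsymbol{E(R)}$-algebras}

Throughout, $R\neq0$ is a commutative ring and $\bS\ni1$ is a countable multiplicatively closed subset of $R$. Up to the end of Section~\ref{sec:main}, the words torsion-free, reduced, pure and completion refer to $\bS$. Thus $M$ is torsion-free if all elements of $\bS$ act injectively on $M$, it is reduced if $\bigcap_{s\in\bS}sM=0$, and $\widehat M$ is its completion in the topology given by the submodules $sM$. We call $R$ an \emph{$\bS$-ring} if it is torsion-free and reduced. Such a ring is infinite, since a finite torsion-free module is divisible. A torsion-free, reduced module $M$ is \emph{cotorsion-free} if $\Hom_R(\Rhat,M)=0$. For example, $\Z$ is cotorsion-free for $\bS=\{2^n:n<\omega\}$. See \cite{GT} for these notions.

\begin{definition}
An $R$-algebra $A$ is a \emph{generalized $E(R)$-algebra} if $A\cong\End_RA$ as $R$-algebras. It is an \emph{$E(R)$-algebra} if every $R$-endomorphism of $A$ is a left multiplication.
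\end{definition}

The $E(R)$-algebras are precisely the commutative generalized $E(R)$-algebras. Problem 45 of Fuchs \cite{Fu} asks for the rings $A\cong\End_\Z A$, and Schultz \cite{Sch} asked whether they must be commutative. G\"obel and Shelah \cite{GS} gave a negative answer using $\lambda$-calculus. They assume that $\bS$ is cyclic, that $R$ is $\Sigma\bS$-incomplete (which implies cotorsion-free), that $\kappa>|R|$ is regular, and that $\diamondsuit_\kappa E$ holds for a non-reflecting set $E$ of ordinals of cofinality $\omega$. They obtain a non-commutative generalized $E(R)$-algebra of cardinality $\kappa$. G\"obel, Herden and Shelah \cite{GHS} then constructed such algebras in ZFC over cotorsion-free rings. In both constructions $\kappa^{\aleph_0}=\kappa$. So they reach neither the cardinals below the continuum nor those of countable cofinality, and they leave the countable case open. Our main result is a theorem of ZFC.

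\begin{mtheorem}\label{main}
Let $R$ be a cotorsion-free $\bS$-ring and $\kappa\ge|R|+\aleph_1$ a cardinal. Suppose that $|R|<\Cont$ or $\kappa\ge|R|^{\aleph_0}$. Then there are $2^\kappa$ non-commutative $R$-algebras $A$ of cardinality $\kappa$, pairwise non-isomorphic even as $R$-modules, such that
\begin{enumerate}
\item $\End_RA\cong A$;
\item $A$ is cotorsion-free and has centre $R$;
\item unless $\kappa=|R|<\Cont$, every countably generated submodule of $A$ embeds in a free $R$-module.
\end{enumerate}
\end{mtheorem}

This includes every pair $(R,\kappa)$ treated in \cite{GS}. If $|R|<\aleph_\omega$, then $|R|<\Cont$ or $|R|^{\aleph_0}=|R|$ by Hausdorff's formula, so all $\kappa\ge|R|+\aleph_1$ are covered. The bound $\aleph_1$ cannot be lowered.

\begin{theorem}\label{countable}
Over any commutative ring $R$, every countable generalized $E(R)$-algebra is commutative.
\end{theorem}

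\begin{corollary}
A non-commutative ring $A\cong\End_\Z A$ of cardinality $\kappa$ exists if and only if $\kappa$ is uncountable. In that case there are $2^\kappa$ such rings with centre $\Z$ whose additive groups are $\aleph_1$-free and pairwise non-isomorphic.
\end{corollary}

For Dedekind domains we determine both the rings and the cardinals.

\begin{theorem}\label{dedekind}
Let $R$ be a Dedekind domain or a field. There is a non-commutative generalized $E(R)$-algebra of cardinality $\kappa$ if and only if $R$ is neither a field nor a complete discrete valuation ring, and $\kappa\ge|R|+\aleph_1$.
\end{theorem}

Two limitations should be stated. For general cotorsion-free rings with $|R|\ge\Cont$ we do not settle the range $|R|\le\kappa<|R|^{\aleph_0}$. Also, the algebras of \cite{GS} have the further property that each subset of size $<\kappa$ lies in a monoid algebra, while we only claim (iii). That property cannot hold for all $\kappa$: by singular compactness \cite{EM}, a $\kappa$-free group of singular cardinality $\kappa$ is free, and so has $2^\kappa$ endomorphisms.

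The use of $\lambda$-terms, and the words skeleton and body, come from \cite{GS,GHS}. Distinguished ideals were used to build $E$-rings in \cite{GHS2}, and the use of independent $p$-adic numbers goes back to Corner \cite{C63}. The trees in Step Lemma~\ref{step1} are those of \cite{GS98,GSS}, and Step Lemma~\ref{step2} is a version of Shelah's Black Box \cite{CG}. For complete discrete valuation rings, and more general maximal valuation domains, non-existence results were obtained by Goldsmith and Zanardo \cite{GZ}. Apart from textbook material, the only result we use without proof is Theorem~\ref{elev}.

\section{Skeletons and bodies via linear $\boldsymbol\lambda$-calculus}

\subsection{Discussion}

If $G\cong\End_RG$ as $R$-modules, then $A=\End_RG$ is a generalized $E(R)$-algebra, because $\End_RA\cong\End_RG=A$. So we look for a module $G$ with a bilinear operation $*$ such that each endomorphism has the form $g\mapsto a*g$ for exactly one $a\in G$. Then maps such as $g\mapsto g*b$ and $g\mapsto a*(b*g)$ must also have this form, which leads to linear $\lambda$-terms.

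In Sections 2--\ref{sec:main}, $R$ is an $\bS$-ring and $K=\bS^{-1}R$.

\subsection{The skeleton}

Let $X$ be an infinite set of variables. We consider terms of the untyped $\lambda$-calculus, up to renaming of bound variables, whose free variables belong to $X$. A term is \emph{linear} if each abstraction $\lambda y$ in it binds exactly one occurrence of $y$. Free variables may occur any number of times.

The reductions $(\lambda y.t)u\to t[y:=u]$ and $\lambda y.ty\to t$ (with $y$ not free in $t$) turn a linear term into a shorter linear term. They neither copy nor erase an occurrence of a free variable. By the Church--Rosser theorem for $\beta\eta$-reduction \cite[Section 3.3]{Ba}, each linear term has a unique normal form.

The \emph{skeleton} $M(X)$ is the set of linear terms in normal form. For $u,v\in M(X)$ let $u*v$ be the normal form of the application $uv$. We put $\one=\lambda y.y$, so $\one*u=u$.

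\subsection{Bodies and substitutions}

For a commutative ring $C$, the \emph{body} $\La_C(X)$ is the free $C$-module with basis $M(X)$, with $*$ extended bilinearly. We write $\La(X)=\La_K(X)$. A variable \emph{occurs} in an element if it is free in a term with non-zero coefficient. Only finitely many variables occur in each element.

\begin{lemma}\label{terms}
\begin{enumerate}
\item For $x\in X$, the map $u\mapsto u*x$ is a bijection from the terms of $M(X)$ not containing $x$ onto those containing $x$ exactly once. In particular, if $x$ does not occur in $a\in\La_C(X)$, then $a$ and $a*x$ have the same non-zero coefficients.
\item If $C$ is a commutative $K$-algebra, every map $X\to\La_C(X')$ extends to a $K$-linear map $\La(X)\to\La_C(X')$ which respects $*$ and fixes $\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inverse sends $t$ to the normal form of $\lambda x.t$.

(ii) Given a linear term, replace each occurrence of a free variable by its image, expand multilinearly, and pass to normal forms. Reductions neither copy nor erase these occurrences, and substitution of terms respects $\beta\eta$-conversion. Hence a term and its normal form give the same result, so the map respects $*$.
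\end{proof}

The maps in (ii) are called \emph{substitutions}. The substitution which sends $x$ to $b$ and fixes the other variables is written $f\mapsto f[x:=b]$. It is \emph{elementary} if $b\in\La(X)$ and $x$ does not occur in $b$.

An \emph{ideal} of $\La(X)$ is a $K$-submodule $I$ with $I*\La(X)\subseteq I$ and $\La(X)*I\subseteq I$. An endomorphism of $\La(X)$ is \emph{represented} by $a$ if it is $g\mapsto a*g$. Represented endomorphisms preserve all ideals.

\begin{lemma}\label{poly}
A polynomial in one indeterminate with coefficients in a free $K$-module which vanishes at all $c\in\bS$ is zero.
\end{lemma}

\begin{proof}
Taking coordinates and clearing denominators, we may assume that the coefficients lie in $R$. The lowest non-zero coefficient would then lie in $cR$ for all $c\in\bS$.
\end{proof}

\section{From ideals to represented endomorphisms}

We first show that an endomorphism which preserves enough ideals is represented.

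\begin{proposition}\label{local}
Let $X$ be uncountable, and let $\chi\in\End_K\La(X)$ preserve the kernel of every elementary substitution. Then $\chi$ is represented.
\end{proposition}

\begin{proof}
If $x$ does not occur in $b$, then $[x:=b]$ kills $x-b$. Hence
\begin{equation}\label{generic}
\chi(b)=\chi(x)[x:=b]\quad\text{whenever $x$ occurs neither in $b$ nor in $\chi(b)$.}
\end{equation}
Choose distinct $y_n\in X$ $(n<\omega)$. Let $X'$ be the countable set of all $y_n$ and all variables occurring in some $\chi(y_n)$.

Let $x\in X\setminus X'$ and write $\chi(x)=\sum_dP_d$, where the terms of $P_d$ contain $x$ exactly $d$ times. Pick $y=y_n$ not occurring in $\chi(x)$. By \eqref{generic} for $b=cy$,
\[
\sum_dc^dP_d[x:=y]=c\chi(y)\qquad(c\in\bS).
\]
Lemma~\ref{poly} gives $P_d[x:=y]=0$, hence $P_d=0$, for $d\neq1$. By Lemma~\ref{terms}(i), $\chi(x)=a_x*x$ with $x$ not occurring in $a_x$.

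Now \eqref{generic} gives $a_x*y_n=\chi(y_n)$ for all $n$ and all $x\notin X'$. Taking $y_n$ which occurs neither in $a_x$ nor in $a_{x'}$, we get $a_x=a_{x'}$ for all $x,x'\notin X'$. Call this element $a$. Given any $b$, choose $x\notin X'$ occurring neither in $b$ nor in $\chi(b)$. Then $\chi(b)=a*b$ by \eqref{generic}.
\end{proof}

To pass to countably many ideals we use the following theorem, which originates in \cite{Sh}. See Corner \cite{C89}, and G\"obel and May \cite{GM4}, where even four submodules suffice.

\begin{elevator}\label{elev}
For every non-zero commutative ring $K$ and every infinite cardinal $\kappa$ there is a free $K$-module $V$ of rank $\kappa$ with submodules $V^0,\dots,V^4$ such that every endomorphism of $V$ preserving all $V^j$ is multiplication by an element of $K$.
\end{elevator}

\begin{definition}
A \emph{test} is a $K$-linear map $\sigma:\La(X)\to\La_C(X)$, where $C$ is a commutative ring containing $K$, which respects $*$ and fixes $\one$ and infinitely many variables. An ideal is \emph{admissible} if it is an intersection of kernels of tests.
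\end{definition}

\begin{lemma}\label{adm}
Let $I$ be admissible. If $a*x\in I$ for all $x\in X$, then $a\in I$. If $I\neq\La(X)$, then $I\cap K\one=0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a test with $I\subseteq\Ker\sigma$. Choose $x$ fixed by $\sigma$ and not occurring in $\sigma(a)$. Then $\sigma(a)*x=0$, so $\sigma(a)=0$. The second claim holds because tests are injective on $K\one$.
\end{proof}

\begin{proposition}\label{ideals}
Let $|X|=\kappa\ge|R|+\aleph_1$ and $\La=\La(X)$. There are proper admissible ideals $I_1,I_2,\dots$ of $\La$ such that every $\va\in\End_K\La$ preserving all of them is represented.
\end{proposition}

\begin{proof}
Write $X$ as the union of a chain $X_0\subseteq X_1\subseteq\cdots$ with $|X_0|=|X_{k+1}\setminus X_k|=\kappa$. We define countably many ideals for each $k$.

Fix $k$ and put $Z=X_{k+1}\setminus X_k$. Identify the $K$-span of $Z$ with the module $V$ of Theorem~\ref{elev}, and fix $z_0\in Z$. Enumerate the $\kappa$ elementary substitutions of $\La(X_k)$ as $\tau_z$ $(z\in Z)$. Regard $Z$ also as a set of commuting indeterminates, so that $V$ is the degree one part of $K[Z]$. Let
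\[
\Delta:\La\longrightarrow\La_{K[Z]}(X_k)=\La(X_k)\otimes_KK[Z]
\]
be the substitution which fixes $X_k$, sends $z\in Z$ to $\one\otimes z$, and kills the other variables. Let $\rho_k(f)\in\La(X_k)$ and $\partial(f)\in\La(X_k)\otimes V$ be the parts of $\Delta(f)$ of degree $0$ and $1$ in $Z$. For $b\in\La(X_k)$ and $v\in V$ we have
\[
\Delta(b)=b\otimes1,\qquad\Delta(v*b)=b\otimes v.
\]
If $\mathfrak a$ is an ideal of $K[Z]$ with $\mathfrak a\cap K=0$, then $\Delta$ followed by reduction modulo $\mathfrak a$ is a test $\Delta_{\mathfrak a}$. We take the following admissible ideals:
\begin{enumerate}
\item $\Ker\Delta_{\mathfrak a}$ for $\mathfrak a=(V^j)+(Z)^2$, where $j\le4$;
\item $\Ker\Delta_{\mathfrak a}$ for $\mathfrak a=(z_0-c,\ Z\setminus\{z_0\})$, where $c\in\bS$;
\item the single ideal $\bigcap_{z\in Z}\Ker\big((\tau_z\otimes1)\Delta_{\mathfrak a_z}\big)$, where $\mathfrak a_z=(z^2,\ Z\setminus\{z\})$.
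\end{enumerate}
Suppose that $\va$ preserves them, and let $b\in\La(X_k)$.

If $v\in V^j$, then $v*b$ lies in the $j$-th ideal of (i), so $\partial\va(v*b)\in\La(X_k)\otimes V^j$. Thus each coordinate of the map $v\mapsto\partial\va(v*b)$ with respect to the basis $M(X_k)$ is a scalar multiplication on $V$. Evaluation at $z_0$ shows that almost all these scalars vanish. So there is $\psi(b)\in\La(X_k)$ with
\[
\partial\va(v*b)=\psi(b)\otimes v\qquad(v\in V).
\]

Let $F(z_0)$ and $H(z_0)$ arise from $\Delta\va(z_0*b)$ and $\Delta\va(b)$ by setting all other indeterminates equal to $0$. The element $z_0*b-cb$ lies in the ideal (ii) for $c$. Hence $F(c)=cH(c)$ for all $c\in\bS$, and $F=z_0H$ by Lemma~\ref{poly}. Comparing linear terms gives $\psi(b)=\rho_k\va(b)$.

If $\tau_z(b)=0$, then $z*b$ lies in the ideal (iii), and therefore so does $\va(z*b)$. The coefficient of $z$ in $(\tau_z\otimes1)\Delta_{\mathfrak a_z}\va(z*b)$ is $\tau_z\psi(b)$, so $\tau_z\psi(b)=0$. Proposition~\ref{local} now applies to $\psi$ and yields $a_k\in\La(X_k)$ with
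\[
\rho_k\va(b)=a_k*b\qquad(b\in\La(X_k)).
\]

Finally, let $\va$ preserve these ideals for all $k$. Choose $x\in X_0$ occurring in no $a_k$. For large $k$ we have $\va(x)\in\La(X_k)$, hence $a_k*x=\va(x)$. So $a_k$ is eventually equal to a fixed $a$. Any $b$ and $\va(b)$ lie in $\La(X_k)$ for large $k$, and thus $\va(b)=a*b$.
\end{proof}

\section{The technical tools for the main construction}\label{sec:tools}

The ideals of Proposition~\ref{ideals} will be made invariant with the help of a commutative algebra. This section and the next involve no $\lambda$-terms.

\begin{definition}\label{scalars}
Let $W$ be a set of commuting indeterminates, partitioned into non-empty sets $W_i$ $(i<\omega)$. The elements of $W_i$ have \emph{colour} $i$. A \emph{system of scalars} is a cotorsion-free $R$-algebra $L$ with
\[
R[W]\subseteq L\subseteq K[W],\qquad L\cap K=R,
\]
such that for each $i$ every $R$-linear map from $L_i=L\cap K[W_i]$ to $L$ is multiplication by an element of $L$.
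\end{definition}

Enumerate $\bS=\{s_n:n<\omega\}$ and put
\[
q_0=1,\qquad q_{n+1}=s_nq_n^{n+1}.
\]
Every element of $\bS$ divides some $q_n$, and $q_n^2$ divides $q_{n+1}$. Each element of $\Rhat$ is a sum $\sum_nq_nr_n$ with $r_n\in R$.

The completion of a torsion-free, reduced module $M$ is torsion-free and reduced, and contains $M$ as a pure dense submodule. For a submodule $U\subseteq\widehat M$, its purification $U_*$ consists of all $f\in\widehat M$ with $sf\in U$ for some $s\in\bS$. A linear map from a pure submodule of $\widehat M$ to $\widehat M$ preserves congruences modulo $s\widehat M$, and so is continuous.

The easiest systems of scalars lie inside $\Rhat$. Part (ii) of the next lemma is due to G\"obel and May \cite{GM}.

\begin{lemma}\label{trans}
\begin{enumerate}
\item If $\Rhat$ contains infinitely many elements which are algebraically independent over $R$, then there is a system of scalars of cardinality $|R|$.
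\item Such elements exist if $|R|<\Cont$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\pi,\pi_0,\pi_1,\dots$ be independent. Put $W_i=\{\pi_i\}$ and $L=R[W]_*\subseteq\Rhat$. By continuity, a linear map from $L_i$ or from $\Rhat$ to $L$ is multiplication by the image $g$ of $1$. In the second case $\pi g\in L$, so $g=0$ by independence.

(ii) For $e\in{}^\omega2$ put $\pi_e=\sum_ne(n)q_n$. Let $0\neq f\in\Rhat[t]$ and suppose that $f(\pi_e)=0$. Write $f(\pi_e+t)=t^d(c+tf_1(t))$ with $c\neq0$. If $e'$ first differs from $e$ at $n$, then $\pi_{e'}-\pi_e\in\pm q_n(1+q_n\Rhat)$, so $f(\pi_{e'})\in\pm q_n^d(c+q_n\Rhat)$. This is non-zero for large $n$. Hence $\{e:f(\pi_e)=0\}$ is closed and discrete in ${}^\omega2$, so it is finite. Over any subring of $\Rhat$ of size $<\Cont$, some $\pi_e$ is therefore transcendental. Now iterate.
\end{proof}

To obtain freeness, and to treat all cotorsion-free rings, we use branch elements. Let $T$ be a disjoint union of infinite sets $T_i$ $(i<\omega)$ of commuting variables, and put $B=R[T]$. The elements of $\Bhat$ are series in the monomials in $T$, with coefficients in $\Rhat$ tending to $0$.

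A \emph{task} of colour $i$ is a triple $j=(w,c,m)$, where $w\in T_i$, $c\in\bS$, and $m$ is a monomial in $T_i$ (possibly $1$). Put
\[
b_j=(w-c)m,
\]
and let $\tau_j$ be the continuous $\Rhat$-algebra endomorphism of $\Bhat$ which sends $w$ to $c$ and fixes the other variables. Thus $\tau_j(b_j)=0$.

Suppose we are given a set of \emph{branches}. Each branch is an injective sequence $v:\omega\to T_i$ for some $i$, its colour, and distinct branches share only finitely many variables. Each branch $v$ carries a task $j(v)$ of its own colour and an element $\pi_v\in\Rhat$. We put
\begin{equation}\label{yv}
y_v=\sum_nq_nv(n)+\pi_vb_{j(v)}.
\end{equation}
Let $W_i$ consist of $T_i$ and the $y_v$ of colour $i$. Put $W=\bigcup_iW_i$ and $L=R[W]_*\subseteq\Bhat$.

More generally, a \emph{branch element on $v$} is an element $\sum_nq_nv(n)+h$ with $h\in\Rhat[T]$. Both $y_v$ and $\tau_j(y_v)$ are of this form.

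\begin{lemma}\label{indep}
Let $z_l=\sum_nq_nu_l(n)+h_l$ $(1\le l\le k)$ be branch elements on distinct branches, and let $P\in\Rhat[T][t_1,\dots,t_k]$.
\begin{enumerate}
\item Suppose that $P$ has degree $d\ge1$ in $t_l$, with leading coefficient $P_l$. If $w=u_l(n)$ occurs neither in $P$, nor in $h_1,\dots,h_k$, nor on the branches $u_{l'}$ with $l'\ne l$, then the coefficient of $w^d$ in $P(\bar z)$ is $q_n^dP_l(\bar z)$.
\item If $P\neq0$, then $P(\bar z)\neq0$. If $t_l$ occurs in $P$, then almost all $u_l(n)$ occur in $P(\bar z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $w$ enters $P(\bar z)$ only through the summand $q_nw$ of $z_l$. The hypothesis on $w$ holds for almost all $n$, so (ii) follows by induction on $k$.
\end{proof}

Thus $W$ is algebraically independent over $R$. We may identify $\bS^{-1}L$ with $K[W]$, and then $L\cap K=R$ and $L_i=R[W_i]_*$.

\begin{proposition}\label{criterion}
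Let $R$ be cotorsion-free and let $L$ be as above.
\begin{enumerate}
\item $L$ is cotorsion-free, and every countable subset of $L$ lies in a subalgebra which is a polynomial ring over $R$.
\item Suppose that $\tau_j\va(b_j)=0$ for every $i$, every linear map $\va:L_i\to L$ and every task $j$ of colour $i$. Then $L$ is a system of scalars.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) A linear map $\Rhat\to L$ is multiplication by some $g\in L$. Write $sg=Q(\bar y)$ with $s\in\bS$ and $Q$ a polynomial over $B$. By Lemma~\ref{indep}(ii) and purity of $R$ in $\Rhat$, every coefficient $r\in R$ of $Q$ satisfies $\Rhat r\subseteq R$. Hence $r=0$, and so $g=0$.

Next let $v_l$ $(l<\omega)$ be distinct branches; a finite list is treated in the same way. Write $\pi_{v_l}=\sum_nq_nr_{ln}$ and $b_l=b_{j(v_l)}$, and put
\[
y_{lk}=\sum_{n\ge k}\frac{q_n}{q_k}\big(v_l(n)+r_{ln}b_l\big)\in L.
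\]
Then $y_{l0}=y_{v_l}$ and
\begin{equation}\label{rel}
y_{lk}=v_l(k)+r_{lk}b_l+\frac{q_{k+1}}{q_k}\,y_{l,k+1}.
\end{equation}
The algebra $L'=B[y_{lk}:l,k<\omega]$ satisfies $L'=B+sL'$ for all $s\in\bS$. As $B$ is pure in $\Bhat$, so is $L'$. Thus $L'=B[y_{v_l}:l<\omega]_*$, and every countable subset of $L$ lies in an algebra of this form.

Choose $k_l$ such that the tail $\{v_l(k):k\ge k_l\}$ avoids the branches $v_0,\dots,v_{l-1}$ and the variables of $b_0,\dots,b_l$. Let $W'$ consist of the $y_{lk}$ with $k\ge k_l$ and the variables outside all tails. By induction on $l$, the relations \eqref{rel} with $k\ge k_l$ express the tail variables as polynomials over $R$ in $W'$. The other relations then do the same for the $y_{lk}$ with $k<k_l$. So $L'=R[W']$.

Over $K$, \eqref{rel} can be solved for $y_{l,k+1}$, and $T\cup\{y_{l0}:l<\omega\}$ is algebraically independent. Hence the relations \eqref{rel} give a presentation of the $K$-algebra $\bS^{-1}L'$ on the generators $T$ and $y_{lk}$. The elimination just described uses each relation to remove one generator. So $W'$ is algebraically independent.

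(ii) Let $w\in T_i$, let $m$ be a monomial in $T_i$, and put $f=\va(wm)-w\va(m)$. For each $j=(w,c,m)$ we have $\tau_j(f)=\tau_j\va(b_j)=0$. If $f\neq0$, write $f=w^d(f_0+wf_1)$, where $f_0\neq0$ does not involve $w$. Then $f_0\in c\Bhat$ for all $c\in\bS$, a contradiction. So $\va(wm)=w\va(m)$, and $\va$ is multiplication by $\va(1)$ on $R[T_i]$. Since $L_i$ lies in the closure of $R[T_i]$, the same holds on $L_i$.
\end{proof}

\section{The two Step Lemmas}

We now choose the branches and the $\pi_v$ so that the hypothesis of Proposition~\ref{criterion}(ii) holds. Throughout this section $R$ is cotorsion-free.

\begin{steplemma}\label{step1}
If $|R|<\Cont$, there is a system of scalars of cardinality $|R|^+$ in which every countable subset lies in a polynomial ring over $R$.
\end{steplemma}

\begin{proof}
Take $T$ countable, so that there are countably many tasks. Choose pairwise disjoint infinite sets $\Omega_j$ of positive even integers, one for each task $j$. Assign injectively to each pair $(j,\eta)$, where $\eta$ is a finite $0$--$1$ sequence, a variable $w_{j,\eta}$ of the colour of $j$. Its \emph{level} is the length of $\eta$.

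For each $j$ choose $|R|^+$ functions $e\in{}^\omega2$ which vanish outside $\Omega_j$. Each of them gives a branch $v$ with
\[
v(n)=w_{j,e\restriction n},\qquad j(v)=j,\qquad\pi_v=\sum_ne(n)q_n.
\]
We write $e=e_v$. Then $|L|=|R|^+$.

Suppose that $\va:L_i\to L$ is linear, that $j$ has colour $i$, and that $g=\tau_j\va(b_j)\neq0$. For each branch $v$ with task $j$ write
\[
s\va(y_v)=P(y_{u_1},\dots,y_{u_k})=P(\bar y),
\]
where $s\in\bS$, the $u_l$ are distinct, $P\in B[t_1,\dots,t_k]$, and $P$ has degree $d_l\ge1$ in $t_l$, with leading coefficient $P_l$. By Lemma~\ref{indep}(ii) we can choose $N\ge d_1,\dots,d_k$ such that
\begin{enumerate}
\item $u_1(N),\dots,u_k(N)$ are distinct;
\item no variable of level $\ge N$ occurs in $P$ or in any $b_{j(u_l)}$;
\item none of $sg,P_1(\bar y),\dots,P_k(\bar y)$ lies in $q_N\Bhat$.
\end{enumerate}
There are only $|R|$ possibilities for $(s,P,N,v(N),u_1(N),\dots,u_k(N))$. So two distinct branches $v,v'$ with task $j$ have the same data. Let $u'_l$ and $\bar y'$ belong to $v'$. Then $u_l$ and $u'_l$ have the same task, and $e_{u_l}$ and $e_{u'_l}$ agree below $N$.

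Let $n$ be the first place where $e_v$ and $e_{v'}$ differ. Then $n\ge N$, $n\in\Omega_j$, and $y_v-y_{v'}\equiv\pm q_nb_j$ modulo $q_{n+1}$. Therefore
\begin{equation}\label{split}
P(\bar y)-P(\bar y')\equiv\pm sq_n\va(b_j)\pmod{q_{n+1}\Bhat}.
\end{equation}

We claim that $e_{u_l}$ and $e_{u'_l}$ agree below $n$ for all $l$. Suppose that they differ at $p<n$. Then $p\ge N$, and $p+2\le n$ because both numbers are even. By (i) and (ii), the variable $w=u_l(p+1)$ satisfies the hypothesis of Lemma~\ref{indep}(i) and does not occur in $P(\bar y')$. Taking the coefficient of $w^{d_l}$ in \eqref{split}, we get
\[
q_{p+1}^{d_l}P_l(\bar y)\in q_n\Bhat\subseteq q_{p+2}\Bhat.
\]
Since $d_l\le N\le p$, the element $q_{p+1}^{d_l}q_N$ divides $q_{p+2}$. So $P_l(\bar y)\in q_N\Bhat$, contrary to (iii). This proves the claim.

As $n\in\Omega_j$, the functions $e_{u_l}$ and $e_{u'_l}$ can differ at $n$ only if $j(u_l)=j$, and $\tau_j$ kills $b_j$. So $\tau_j(y_{u_l})\equiv\tau_j(y_{u'_l})$ modulo $q_{n+1}$ for all $l$. Applying $\tau_j$ to \eqref{split} gives $sq_ng\in q_{n+1}\Bhat$. Hence $sg\in q_n\Bhat\subseteq q_N\Bhat$, again contrary to (iii). Now apply Proposition~\ref{criterion}.
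\end{proof}

For larger rings we replace the pigeon-hole argument by prediction.

\begin{steplemma}\label{step2}
There is a system of scalars of cardinality $\mu=|R|^{\aleph_0}$ in which every countable subset lies in a polynomial ring over $R$.
\end{steplemma}

\begin{proof}
First, for each $0\neq r\in R$ there is an infinite set $O_r\subseteq\Rhat$ with
\begin{equation}\label{options}
(\pi-\pi')r\notin R\quad\text{for distinct }\pi,\pi'\in O_r.
\end{equation}
Otherwise $\Rhat/\{\pi:\pi r\in R\}$ is finite, and its annihilator $\mathfrak a$ has finite index in $R$. From $\Rhat\mathfrak ar\subseteq R$ we get $\mathfrak ar=0$. So $Rr$ is a non-zero finite submodule of $R$, which is impossible.

Take $|T_i|=\mu$ for all $i$. Then $|\Bhat|=\mu$. Assign injectively a variable of the colour of $j$ to each finite sequence $(j,r,g,f_0,\dots,f_{n-1})$, where $j$ is a task, $0\neq r\in R$ and $g,f_k\in\Bhat$. Each infinite sequence $(j,r,g,f_0,f_1,\dots)$ gives a branch $v$ with task $j$, where $v(n)$ is the variable assigned to $(j,r,g,f_0,\dots,f_{n-1})$. There are $\mu$ branches, so $|L|=\mu$. Put $f_v=\sum_nq_nf_n$.

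It remains to choose the $\pi_v\in O_r$. For a given choice of all of them, we say that $v$ \emph{fails} if both of the following hold:
\begin{enumerate}
\item $sg=Q(\bar y)$ for some $s\in\bS$ and some polynomial $Q$ over $B$ such that $r$ is a coefficient of $\tau_jQ$, viewed as a polynomial over $R$;
\item $f_v+\pi_vg\in L$.
\end{enumerate}

\emph{Claim.} For each $v$ there is a finite set $D_v$ of branches other than $v$ such that the failure of $v$ depends only on the $\pi_u$ with $u\in D_v\cup\{v\}$. For each choice of the $\pi_u$ with $u\in D_v$, at most one value of $\pi_v$ makes $v$ fail.

If $v$ never fails, put $D_v=\emptyset$. Otherwise all but finitely many of the variables occurring in $g$ or $f_v$ lie on a finite set of branches, which we write as $D_v\cup\{v\}$. By Lemma~\ref{indep}(ii), whatever the $\pi_u$ are, a polynomial expression in the $y_u$ for an element of $\Rhat g+\Rhat f_v$ can involve only these branches. This proves the first assertion.

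Suppose that $\pi$ and $\pi'$ both make $v$ fail, with the same choices on $D_v$. Let $\bar y$ and $\bar y'$ be the resulting tuples of elements \eqref{yv}. They differ only by $(\pi-\pi')b_j$ in the entry for $v$, so $\tau_j\bar y=\tau_j\bar y'=:\bar z$. Write
\[
sg=Q(\bar y),\qquad s'(f_v+\pi g)=P(\bar y),\qquad s'(f_v+\pi'g)=P'(\bar y'),
\]
with $s,s'\in\bS$, with $Q$ as in (i), and with $P,P'$ over $B$. Applying $\tau_j$, we obtain
\[
s'(\pi-\pi')(\tau_jQ)(\bar z)=s(\tau_jP-\tau_jP')(\bar z).
\]
By Lemma~\ref{indep}(ii) we may compare coefficients. This gives $s'(\pi-\pi')r\in R$, and so $(\pi-\pi')r\in R$. By \eqref{options}, $\pi=\pi'$. The Claim follows.

We now choose the $\pi_v$ by transfinite recursion so that no branch fails. At each stage, the set of branches already treated is closed under $v\mapsto D_v$. Take an untreated branch and close it under $v\mapsto D_v$. Let $v_0,v_1,\dots$ list the countably many untreated branches so obtained. Choose the $\pi_{v_k}$ independently, each uniformly at random from a set of $2^{k+2}$ of its permitted values. By the Claim, $v_k$ fails with probability at most $2^{-k-2}$. These bounds sum to at most $1/2$, so for some choice no $v_k$ fails. We fix such a choice and continue.

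Finally, suppose that $\va:L_i\to L$ is linear, that $j$ has colour $i$, and that $\tau_j\va(b_j)\neq0$. Put $g=\va(b_j)$ and write $sg=Q(\bar y)$. Then $\tau_jQ$ has a coefficient $r\neq0$. Define a branch $v$ from $j,r,g$ by the recursion $f_n=\va(v(n))$. By continuity,
\[
f_v+\pi_vg=\va(y_v)\in L.
\]
So $v$ fails, a contradiction. Now apply Proposition~\ref{criterion}.
\end{proof}

\section{Constructing generalized $\boldsymbol{E(R)}$-algebras}\label{sec:main}

Let $L$ be a system of scalars and let $|X|=\kappa\ge|L|+\aleph_1$. We omit $X$ from the notation for bodies, so
\[
\La_R\subseteq\La_L\subseteq\La_{K[W]}=\bigoplus_m\La m,
\]
where $m$ runs through the monomials in $W$.

Take $I_1,I_2,\dots$ from Proposition~\ref{ideals}. We use one more ideal to obtain many examples. For $U\subseteq X$ with $X\setminus U$ infinite, let $I_0$ be the kernel of the substitution which kills $U$ and fixes $X\setminus U$. This is a proper admissible ideal. For a monomial $m$, let $I^U_m$ be the intersection of the $I_i$ over all colours $i$ occurring in $m$. For the empty monomial this is $\La$. Define
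\[
G_U=\La_L\cap\bigoplus_mI^U_m\,m.
\]
Then $\La_R\subseteq G_U$, so $|G_U|=\kappa$. Since $I^U_m*I^U_{m'}\subseteq I^U_m\cap I^U_{m'}=I^U_{mm'}$, the module $G_U$ is closed under $*$.

\begin{mlemma}\label{mainlemma}
Every $R$-linear map $\va:G_U\to G_{U'}$ has the form $g\mapsto a*g$ with $a\in\La_L$. If $U=U'$, then $a\in G_U$.
\end{mlemma}

\begin{proof}
We first show, by induction on the number of colours in $m$, that
\begin{equation}\label{Llinear}
\va(bm)=\va(b)m\qquad(b\in I^U_m\cap\La_R).
\end{equation}
Write $m=m'm''$, where $m''\ne1$ has a single colour $i$ which does not occur in $m'$. Then $bm'f\in G_U$ for all $f\in L_i$. Each coordinate of the map $f\mapsto\va(bm'f)$ with respect to $M(X)$ is a linear map $L_i\to L$, and so is a multiplication. Hence $\va(bm'm'')=\va(bm')m''$, and \eqref{Llinear} follows.

Extend $\va$ to a $K$-linear map from $\bS^{-1}G_U=\bigoplus_mI^U_mm$ to $\bigoplus_mI^{U'}_mm$. Then \eqref{Llinear} holds for all $b\in I_m^U$. Write
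\[
\va(b)=\sum_m\va_m(b)m\qquad(b\in\La),
\]
with $\va_m\in\End_K\La$. Let $i\ge1$, $b\in I_i$ and $w\in W_i$. The coefficient of $mw$ in $\va(bw)=\va(b)w$ is $\va_m(b)$. So $\va_m(b)\in I^{U'}_{mw}\subseteq I_i$. By Proposition~\ref{ideals}, $\va_m$ is represented by some $a_m\in\La$.

Only finitely many $a_m$ are non-zero. Otherwise take a countably infinite set of monomials $m$ with $a_m\neq0$, and a variable $x$ occurring in none of these $a_m$. Then $\va(x)$ would have infinitely many non-zero components $a_m*x$.

Put $a=\sum_ma_mm$. By \eqref{Llinear}, $\va(g)=a*g$ for all $g\in G_U$. If $x$ does not occur in $a$, then $a$ has the same non-zero coefficients as $a*x=\va(x)\in\La_L$. So $a\in\La_L$. If $U=U'$, then $a_m*x\in I^U_m$ for all $x\in X$. Lemma~\ref{adm} gives $a_m\in I^U_m$, so $a\in G_U$.
\end{proof}

\begin{theorem}\label{build}
Let $L$ be a system of scalars and $\kappa\ge|L|+\aleph_1$. There are $2^\kappa$ non-commutative generalized $E(R)$-algebras of cardinality $\kappa$ with centre $R$ whose modules are pairwise non-isomorphic submodules of $\La_L$.
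\end{theorem}

\begin{proof}
The map $G_U\to\End_RG_U$ sending $a$ to $g\mapsto a*g$ is linear. It is injective by Lemma~\ref{terms}(i) and surjective by Main Lemma~\ref{mainlemma}. Hence $A_U=\End_RG_U$ is a generalized $E(R)$-algebra whose module is isomorphic to $G_U$.

Suppose that $a\in G_U$ represents a central element of $A_U$. Take distinct variables $x,y$ not occurring in $a$. Then
\[
a*(x*y)=x*(a*y).
\]
Let $u$ run through the terms of $a$. The term $u*(x*y)$ arises from $u*y$ by replacing $y$ with $xy$, since this creates no redex. So every term on the left contains the subterm $xy$. The terms $x*(u*y)$ on the right are pairwise distinct, and such a term contains $xy$ only if $u*y=y$, that is, $u=\one$. Thus $a=f\one$ with $f\in L$. By Lemma~\ref{adm} the coefficients of all non-empty monomials in $f$ vanish, so $f\in L\cap K=R$. Hence $A_U$ has centre $R$. As $G_U\ne R\one$, it is not commutative.

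For $w\in W_0$ and $x\in X$ we have $xw\in G_U$ if and only if $x\in U$. So the $2^\kappa$ modules $G_U$ are distinct. If $G_{U'}\cong G_U$, then $G_{U'}=a*G_U$ for some $a\in\La_L$, by Main Lemma~\ref{mainlemma}. Since $|\La_L|=\kappa$, each isomorphism class contains at most $\kappa$ of these modules. So there are $2^\kappa$ classes.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main}]
If $\kappa\ge|R|^{\aleph_0}$, take $L$ from Step Lemma~\ref{step2}. Otherwise $|R|<\Cont$, and we take $L$ from Step Lemma~\ref{step1} if $\kappa>|R|$, and from Lemma~\ref{trans} if $\kappa=|R|$. Apply Theorem~\ref{build}.

The module $\La_L$ is a direct sum of copies of $L$, so it and its submodules are cotorsion-free. In the first two cases, a countably generated submodule of $\La_L$ lies in $\La_{L'}$ for some polynomial ring $L'\subseteq L$ over $R$, and $\La_{L'}$ is a free $R$-module.
\end{proof}

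\section{Countable algebras and Dedekind domains}

Let $R$ be any commutative ring and $A$ a non-commutative generalized $E(R)$-algebra. Evaluation at $1$ splits the module $\End_RA$ as the direct sum of the left multiplications and $N=\{\va:\va(1)=0\}$. Here $N\ne0$, because $N$ contains the maps $g\mapsto ag-ga$. Thus, as $R$-modules,
\begin{equation}\label{absorb}
A\cong A\oplus N\cong A\oplus N^n\quad\text{for all }n,\qquad\text{with }N\neq0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{countable}]
Let $A$ be non-commutative. We claim that for each finite $F\subseteq A$ some non-zero $R$-endomorphism of $A$ vanishes on $F$.

Suppose that $F$ is a counterexample, put $n=|F|+1$, and consider the standard polynomial
\[
\mathrm{St}(a_1,\dots,a_n)=\sum_\sigma\mathrm{sgn}(\sigma)\,a_{\sigma(1)}\cdots a_{\sigma(n)}.
\]
It is alternating, so it vanishes on $F^n$. It is $R$-linear in each argument, so by the choice of $F$ we can free the arguments one at a time. Thus $\mathrm{St}$ vanishes on $A^n$. On the other hand, by \eqref{absorb} the algebra $A\cong\End_RA$ contains non-zero matrix units $e_{kl}$ $(0\le k,l\le n)$, and
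\[
\mathrm{St}(e_{01},e_{12},\dots,e_{n-1,n})=e_{0n}\neq0.
\]
This proves the claim.

If $A$ is countable, we can now choose recursively finite sets $F_0\subseteq F_1\subseteq\cdots$ with union $A$, and endomorphisms $\va_k$ which vanish on $F_k$ but not on $F_{k+1}$. For $J\subseteq\omega$ the sum $\sum_{k\in J}\va_k$ is pointwise finite, so it is an endomorphism. If $k$ is the least element of the symmetric difference of $J$ and $J'$, then the sums for $J$ and $J'$ differ on $F_{k+1}$. So $\End_RA$ is uncountable, a contradiction.
\end{proof}

\begin{remark}
It follows that a non-commutative generalized $E(R)$-algebra loses this property in any generic extension in which it becomes countable. In contrast, there are uncountable $E$-rings which remain $E$-rings in all generic extensions \cite{GHS2}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{dedekind}]
Let $Q$ be the quotient field of $R$. In this proof torsion has its usual meaning.

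\emph{Existence.} Suppose that $R$ is neither a field nor a complete discrete valuation ring. Choose a non-zero non-unit $p$ and put $\bS=\{p^n:n<\omega\}$. Then $R$ is an $\bS$-ring, and $\Rhat$ is the product of the complete discrete valuation rings $\Rhat_P$, for the primes $P$ containing $p$.

A non-zero linear map $\Rhat\to R$ is multiplication by some $r\neq0$. It would make $\Rhat$ a finitely generated torsion-free module of rank one, hence an integral extension of $R$ inside $Q$. Then $R=\Rhat=\Rhat_P$, which is excluded. So $R$ is cotorsion-free.

If $|R|^{\aleph_0}=|R|$, Main Theorem~\ref{main} applies. Otherwise, the domain $\Rhat_P\supseteq R$ has cardinality $|R/P|^{\aleph_0}$, which is therefore at least $|R|^{\aleph_0}>|R|$. So it has infinite transcendence degree over $R$. Lifting independent elements to $\Rhat$, we conclude by Lemma~\ref{trans}(i) and Theorem~\ref{build}.

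\emph{Necessity.} Let $A$ be a non-commutative generalized $E(R)$-algebra. It is uncountable by Theorem~\ref{countable}, and $|A|\ge|R|$ unless $A$ is torsion. If $A$ is torsion, it is bounded, because it has an identity. So it remains to exclude three cases: $A$ is bounded, $R$ is a field, or $R$ is a complete discrete valuation ring.

In each case the module $N$ of \eqref{absorb} has a non-zero direct summand $C$ which is $R/P^k$ or $Q$ or, in the last case, $Q/R$ or $R$; see \cite{Ka}. So $C^n$ is a summand of $A$ for all $n$. For any summand $H$ of $A$, the modules $\End_RH$ and $\Hom_R(A,H)$ are isomorphic to summands of $\End_RA\cong A$. We will use that, for an infinite cardinal $\nu$, the product of $\nu$ copies of a field has dimension greater than $\nu$.

If $C$ is $R/P^k$ or $Q$, there is a largest cardinal $\nu$ for which $C^{(\nu)}$ is a summand of $A$. It is the corresponding Ulm invariant, or the torsion-free rank of the divisible part, and it is infinite. But $\End_R(C^{(\nu)})\cong(C^{(\nu)})^\nu$ is a direct sum of more than $\nu$ copies of $C$, a contradiction.

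Otherwise $R$ is a complete discrete valuation ring, with prime element $p$, and $\End_R(C^n)\cong R^{n^2}$ is a summand of $A$ for all $n$. Let $\bar A$ be $A$ modulo its torsion submodule. Then $\nu=\dim\bar A/p\bar A$ is infinite. Since $R$ is complete, restriction to a basic submodule of $\bar A$ gives $\Hom_R(A,R)\cong R^\nu$. This torsion-free module is a summand of $A$, hence of $\bar A$. But $\dim R^\nu/pR^\nu>\nu$, a contradiction.
\end{proof}

\end{document}
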